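\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fr}{\mathbb{F}_S}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\dist}{\operatorname{dist}}

\title[Almost cocycles and the coexact spectral gap]{Almost Cocycles and the Coexact Spectral Gap of Amenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An isometric representation of a finitely generated group has {\em almost cocycles} if the cocycle equations have approximate solutions that stay far from all coboundaries. This happens exactly when some associated affine action on the Bohr compactification has no fixed point. We show that the regular representation of an amenable group on $\ell^p$, $1<p<\infty$, has almost cocycles unless the group is virtually cyclic. It follows that a finitely presented amenable group has a spectral gap on coexact $1$-forms if and only if it is virtually cyclic, which proves a conjecture of Hua, Lin, Wang and Zhang. We give applications to second cohomology, uniformly finite homology and Hilbert--Schmidt stability.
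\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group with a finite generating set $S$. By Kesten's theorem \cite{kesten}, $G$ is amenable exactly when zero lies in the spectrum of the Laplacian on functions on its Cayley graph. Brooks \cite{brooks} proved the same for universal covers of closed manifolds. Chase, Hann-Caruthers and Tamuz \cite{cht} showed that this spectral property depends only on additive structure: an orthogonal representation has almost invariant vectors if and only if $G$ fixes a nonzero point in its Bohr compactification. They obtain the fixed point by multiplying almost invariant vectors by large scalars and passing to a limit.

In this paper we move this circle of ideas from functions to $1$-forms. On exact forms the Laplacian has the same nonzero spectrum as on functions, so the new information is carried by the coexact forms. We determine which amenable groups have a spectral gap there.

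Suppose that $G$ acts by linear isometries on a real Banach space $E$. Given $\omega\in E^S$, assign to each generator $s$ the affine map $v\mapsto sv+\omega(s)$. Each relation $r$ of $G$ then acts as the translation by a vector, which we denote by $d_r\omega$. The tuple $\omega$ is a {\em cocycle} if all of these vectors vanish. The simplest cocycles are the {\em coboundaries} $dv=(sv-v)_{s\in S}$.

\begin{definition}
The representation $E$ has {\em almost cocycles} if there is a sequence $(\omega_n)_n$ in $E^S$ such that $\dist(\omega_n,dE)=1$ for all $n$, and
\[
  \lim_n\|d_r\omega_n\|=0
\]
for every relation $r$ of $G$.
\end{definition}

\subsection{Main results}

Throughout, $G$ is finitely generated. It is finitely presented only when we say so.

\begin{theorem}
\label{thm:main}
Let $G$ be amenable. For $1<p<\infty$, the regular representation $\ell^p(G)$ has almost cocycles if and only if $G$ is not virtually cyclic. The representation $\ell^1(G)$ has almost cocycles if and only if $G$ is infinite.
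\end{theorem}

For a finite presentation $\lan S\,|\,R\ran$ of $G$, the Laplacian on $1$-forms of the Cayley $2$-complex is the operator
\[
  \Delta_1=dd^*+\sum_{r\in R}d_r^*d_r
\]
on $\ell^2(G)^S$. A form is {\em coexact} if it lies in the closed span of the images of the $d_r^*$, $r\in R$. There is a {\em coexact spectral gap} if, for some $\lambda>0$, every coexact $\omega$ satisfies $\lan\Delta_1\omega,\omega\ran\ge\lambda\|\omega\|^2$.

Dubashinskiy \cite[Theorem 1.5]{dub} proved that a group with such a gap is virtually cyclic or has exponential growth. Hua, Lin, Wang and Zhang \cite{hlwz} ruled out a gap for the Baumslag--Solitar groups $\mathrm{BS}(1,m)$ with $m\ge2$, for amenable groups with first Betti number at least two, and for certain amenable products. They conjectured \cite[Conjecture 1.4]{hlwz} that no amenable group has a gap, apart from the virtually cyclic ones. The case $p=2$ of Theorem~\ref{thm:main} proves this.

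\begin{corollary}
\label{cor:gap}
The Cayley $2$-complex of a finite presentation of an amenable group $G$ has a coexact spectral gap if and only if $G$ is virtually cyclic.
\end{corollary}

Having a coexact gap means that the second Novikov--Shubin invariant equals $\infty^+$. For the universal cover of a closed Riemannian manifold, this invariant can be computed either analytically or cellularly, and it depends only on the fundamental group \cite[Theorems 2.55 and 2.68]{luck}. Corollary~\ref{cor:gap} therefore gives a counterpart of Brooks' theorem: when the fundamental group is amenable, the universal cover has a gap on coexact $1$-forms if and only if that group is virtually cyclic.

The next result ties almost cocycles to the Bohr compactification $bE$ (see \S\ref{sec:bohr}). It is the degree one version of \cite[Theorem 1]{cht}. Here and below, homology and cohomology are unreduced.

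\begin{proposition}
\label{prop:bohr}
For a representation $E$, the following are equivalent:
\begin{enumerate}
\item $E$ has almost cocycles.
\item $H^1(G,bE)\ne0$. That is, some affine action of $G$ on $bE$, whose linear part is the action induced from $E$, has no fixed point.
\item $H_1(G,E^*)\ne0$.
\end{enumerate}
\end{proposition}

By \cite{cht}, amenability is equivalent to $H^0(G,b\ell^2(G))\ne0$. Together with Theorem~\ref{thm:main}, this yields a characterization that mentions no norm.

\begin{corollary}
$G$ is virtually cyclic if and only if $H^0(G,b\ell^2(G))\ne0$ and $H^1(G,b\ell^2(G))=0$.
\end{corollary}

\subsection{Proof sketch}

To prove Proposition~\ref{prop:bohr} we follow \cite{cht}: we rescale almost cocycles so that their limit in $bE$ is an exact cocycle, and build a test vector on which the limit does not vanish. The other implications are standard duality arguments. The proposition lets us change the generating set and pass to subgroups of finite index.

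Consider now Theorem~\ref{thm:main} for $p=2$. A rescaled limit of almost invariant vectors gives a vector-valued harmonic $1$-form $\beta$ with the same energy at every vertex, as in the work of Mok \cite{mok}, Korevaar and Schoen \cite{ks} and Shalom \cite{shalom}. We cut $\beta$ off outside a F{\o}lner set $F$. The result fails to be closed only near $\partial F$. If there are no almost cocycles, it is therefore close to the gradient of a finitely supported function $w$.

This nearly contradicts the fact that $\beta$ is orthogonal to gradients. The difficulty is that $w$ may be spread over a set much larger than $F$, where a small error in $\ell^2$ can have a large pairing with $\beta$. We handle this by choosing $F$ so that all larger sets satisfy a strong isoperimetric inequality. Then $w$ is large only on a set of size $O(|F|)$, and truncating $w$ gives the contradiction. Such sets $F$ exist unless $G$ is virtually nilpotent, a case that we treat separately.

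\subsection{Open questions and additional results}

De Chiffre, Glebsky, Lubotzky and Thom \cite{dglt} call a group {\em $2$-Kazhdan} if its second cohomology vanishes for all unitary coefficients. They use this property to prove stability in the Frobenius norm. We determine the finitely generated amenable groups that have it.

\begin{corollary}
\label{cor:kazhdan}
Let $G$ be amenable. Then $H^2(G,\ell^2(G))=0$ if and only if $G$ is $2$-Kazhdan, if and only if $G$ is virtually cyclic.
\end{corollary}

In \S\ref{sec:stability} we also show that a finitely presented amenable group that is Hilbert--Schmidt stable at a linear rate is virtually cyclic.

The homology $H_*(G,\ell^\infty(G))$ is the real uniformly finite homology of $G$ (see \cite{bd}). Block and Weinberger \cite{bw} showed that it is nonzero in degree zero exactly when $G$ is amenable, and Blank and Diana \cite{bd} produced classes in higher degrees from ordinary homology classes. The case $p=1$ of Theorem~\ref{thm:main} and Proposition~\ref{prop:bohr} give the following, with no assumption on ordinary homology.

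\begin{corollary}
If $G$ is infinite and amenable, then $H_1(G,\ell^\infty(G))\ne0$.
\end{corollary}

Our truncation uses the fact that the primitive of a $1$-form is a function, and we do not know what happens in higher degrees.

\begin{question}
Let $G$ be amenable and of type $F_\infty$. Is $H_k(G,\ell^2(G))\ne0$ for every $k\ge0$ smaller than the rational cohomological dimension of $G$?
\end{question}

\section{Definitions}

\subsection{Representations, cocycles and cycles}

A {\em representation} is an action of $G$ by linear isometries on a real Banach space $E$. The group acts on $E^*$ so as to preserve the pairing with $E$. Having almost cocycles does not depend on which product norm we put on $E^S$. On $\ell^p(G)^S$ we use the $\ell^p$ norm. The exponent conjugate to $p$ is always denoted by $q$.

Let $\Fr$ be the free group on $S$, and let $N$ be the kernel of $\Fr\to G$. The elements of $N$ are the {\em relations}. If $G$ acts on an abelian group $M$, then each $\omega\in M^S$ extends uniquely to a map $\Fr\to M$ with
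\[
  \omega(uv)=\omega(u)+u\,\omega(v).
\]
The value $\omega(u)$ is a finite sum of terms $\pm g\,\omega(s)$, where the signs and the pairs $(g,s)$ depend only on $u$. For $r\in N$ we put $d_r\omega=\omega(r)$. Cocycles and coboundaries are defined as in the introduction, and $H^1(G,M)$ is their quotient. A cocycle defines an affine action $m\mapsto gm+\omega(g)$ of $G$, which has a fixed point if and only if $\omega$ is a coboundary.

For a representation $E$, the operators $d\colon E\to E^S$ and $d_r\colon E^S\to E$ are bounded, and
\[
  d^*\zeta=\sum_{s\in S}\big(s^{-1}\zeta(s)-\zeta(s)\big),\qquad \zeta\in(E^*)^S.
\]
We call $\zeta$ a {\em cycle} if $d^*\zeta=0$, and a {\em boundary} if it is a finite sum $\sum_r d_r^*y_r$ with $r\in N$ and $y_r\in E^*$. The quotient of the cycles by the boundaries is the group homology $H_1(G,E^*)$, which does not depend on $S$; see \cite{brown}.

\subsection{The Bohr compactification}
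\label{sec:bohr}

Let $\T=\R/\Z$. The {\em Bohr compactification} $bE$ is the group of all additive maps $E^*\to\T$, continuous or not. It is compact in the topology of pointwise convergence, and $G$ acts on it by $[g\varphi](y)=\varphi(g^{-1}y)$. For Hilbert spaces this is the action studied in \cite{cht}. The map $\sigma\colon E\to bE$ given by
\[
  \sigma_v(y)=\lan y,v\ran+\Z
\]
is additive, continuous and equivariant.

A tuple $c\in(bE)^S$ is determined by the additive map $\hat c\colon(E^*)^S\to\T$ given by $\hat c(\zeta)=\sum_s[c(s)](\zeta(s))$. From the definitions,
\begin{equation}
\label{eq:dual}
  d_rc=\hat c\circ d_r^*
  \qquad\text{and}\qquad
  \widehat{d\varphi}=\varphi\circ d^*.
\end{equation}

\subsection{Forms on the Cayley graph}

The Cayley graph has an edge $(x,s)$ from $x$ to $xs$ for each $x\in G$ and $s\in S$. A finite set $A\subset G$ meets at most $2|S||A|$ edges, and $\partial A$ denotes the set of edges with exactly one endpoint in $A$. The group is amenable if and only if it has a {\em F{\o}lner sequence}, that is, nonempty finite sets $F_n$ with $|\partial F_n|/|F_n|\to0$.

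We let $G$ act on functions on $G$ by $[gf](x)=f(xg)$. On $\ell^p(G)$, inversion identifies this with the left regular representation. A {\em form} with values in a Banach space $V$ is a map $\omega\colon G\times S\to V$, which we also regard as an $S$-tuple of functions on $G$. In these terms
\[
  df(x,s)=f(xs)-f(x),
\]
and $[d_r\omega](x)$ is the signed sum of $\omega$ along the loop that starts at $x$ and reads $r$. We write $\|\omega\|_p^p=\sum_e\|\omega(e)\|^p$, and similarly for functions.

\section{General properties of almost cocycles}

We first restate the absence of almost cocycles as an inequality.

\begin{claim}
\label{clm:inequality}
A representation $E$ has no almost cocycles if and only if there are a finite set $R\subset N$ and a constant $C$ such that
\begin{equation}
\label{eq:inequality}
  \dist(\omega,dE)\le C\sum_{r\in R}\|d_r\omega\|
  \qquad\text{for all }\omega\in E^S.
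\end{equation}
\end{claim}

\begin{proof}
Clearly \eqref{eq:inequality} excludes almost cocycles. Conversely, enumerate the relations as $r_1,r_2,\dots$, and suppose that for every $n$ some $\omega_n$ violates \eqref{eq:inequality} with $R=\{r_1,\dots,r_n\}$ and $C=n$. Dividing $\omega_n$ by its distance to $dE$ gives almost cocycles.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bohr}]
Assume (1), and let $(\omega_n)_n$ be almost cocycles. Since $N$ is countable, we may pass to a subsequence for which $4^n\|d_r\omega_n\|\to0$ for every $r\in N$. Define $c_n\in(bE)^S$ by
\[
  c_n(s)=\sigma_{4^n\omega_n(s)},
\]
and let $c$ be a cluster point of $(c_n)_n$. As $d_rc_n=\sigma_{4^nd_r\omega_n}\to0$, the tuple $c$ is a cocycle.

By the Hahn--Banach theorem there are cycles $\zeta_n$ of norm one with $\lan\zeta_n,\omega_n\ran=1$. Choose $a_n\in[-\frac12,\frac12]$ recursively so that
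\[
  a_n+\sum_{m<n}4^{n-m}a_m\lan\zeta_m,\omega_n\ran\in\tfrac12+\Z,
\]
and let $\zeta=\sum_m4^{-m}a_m\zeta_m$. This is a cycle. The terms with $m>n$ contribute at most $\frac12\sum_{j\ge1}4^{-j}=\frac16$ in absolute value to $\lan\zeta,4^n\omega_n\ran$. Hence $\hat c_n(\zeta)\in[\frac13,\frac23]+\Z$ for every $n$, and so $\hat c(\zeta)\ne0$. By \eqref{eq:dual}, coboundaries vanish on cycles. Thus $c$ is not a coboundary, and (2) holds.

Next assume that (3) fails, and let $c\in(bE)^S$ be a cocycle. By \eqref{eq:dual}, $\hat c$ vanishes on boundaries, and hence on $\ker d^*$. Thus $\hat c=\varphi\circ d^*$ for an additive map $\varphi$ defined on the image of $d^*$. Since $\T$ is divisible, $\varphi$ extends to an element of $bE$, and then $c=d\varphi$. So (2) fails.

Finally assume that (1) fails, so that \eqref{eq:inequality} holds. A cycle $\zeta$ annihilates $dE$, and therefore
\[
  |\lan\zeta,\omega\ran|\le C\|\zeta\|\sum_{r\in R}\|d_r\omega\|.
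\]
Thus $(d_r\omega)_{r\in R}\mapsto\lan\zeta,\omega\ran$ is a well-defined bounded functional on a subspace of $E^R$. If $(y_r)_r\in(E^*)^R$ extends it, then $\zeta=\sum_rd_r^*y_r$. So (3) fails.
\end{proof}

\begin{claim}
\label{clm:index}
Let $1\le p<\infty$. Whether $\ell^p(G)$ has almost cocycles does not depend on $S$, and does not change when $G$ is replaced by a subgroup of finite index. Moreover, Theorem~\ref{thm:main} holds for virtually cyclic groups.
\end{claim}

\begin{proof}
By Proposition~\ref{prop:bohr}, the property is equivalent to $H_1(G,\ell^q(G))\ne0$. If $G_0$ has finite index in $G$, then $\ell^q(G)$ is induced from $\ell^q(G_0)$. Shapiro's lemma \cite[III.6.2]{brown} gives
\[
  H_1(G,\ell^q(G))\cong H_1(G_0,\ell^q(G_0)).
\]
For the trivial group this homology vanishes. For $\Z$ it is the space of constant functions in $\ell^q(\Z)$, which is nonzero exactly when $p=1$.
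\end{proof}

\section{Proofs}

\subsection{Preliminary claims}

We will apply \eqref{eq:inequality} to forms with values in an {\em $L^p$-space}, by which we mean a Banach space isometric to $L^p(\mu)$ for some measure $\mu$.

\begin{claim}
\label{clm:vector}
Let $1\le p<\infty$, and suppose that $\ell^p(G)$ has no almost cocycles. Then there are a finite set $R\subset N$ and a constant $C$ such that every finitely supported form $\omega$ with values in an $L^p$-space $V$ satisfies
\[
  \inf_w\|\omega-dw\|_p^p\le C\sum_{r\in R}\|d_r\omega\|_p^p,
\]
where $w$ ranges over the finitely supported functions $G\to V$.
\end{claim}

\begin{proof}
For $V=\R$ this follows from Claim~\ref{clm:inequality}, since finitely supported functions are dense in $\ell^p(G)$. Summing over coordinates gives the same inequality for $\R^m$ with the $\ell^p$ norm. In general, both sides depend continuously on the finitely many nonzero values of $\omega$, so we may assume that these are simple functions. They then lie in a subspace of $V$ isometric to some $\R^m$ with the $\ell^p$ norm.
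\end{proof}

The following lemma is a version of the construction of harmonic cocycles in \cite{mok,ks,shalom}. We include the short proof.

\begin{lemma}
\label{lem:harmonic}
Let $G$ be infinite and amenable, and let $1\le p<\infty$. There are an $L^p$-space $V$, a $V$-valued form $\beta$ and a $V^*$-valued form $\zeta$, with $\|\beta(e)\|\le1$ and $\|\zeta(e)\|\le2$ for every edge $e$, such that
\begin{enumerate}
\item[(a)] $d_r\beta=0$ for every relation $r$;
\item[(b)] $\sum_e\lan\zeta(e),dw(e)\ran=0$ for every finitely supported $w\colon G\to V$;
\item[(c)] $\sum_{s\in S}\lan\zeta(x,s),\beta(x,s)\ran=1$ for every $x\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $n\ge1$. Suppose that for every $v\in\ell^p(G)$ there were a $u\in\ell^p(G)$ with
\[
  \|u\|\le n\|dv\|\qquad\text{and}\qquad\|d(v-u)\|\le\tfrac12\|dv\|.
\]
Iterating and summing, we would find $u'$ with $du'=dv$ and $\|u'\|\le2n\|dv\|$. Since $G$ is infinite, $d$ is injective on $\ell^p(G)$, so $\|v\|\le2n\|dv\|$ for all $v$. This fails for the indicators of a F{\o}lner sequence.

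Hence there is a $v_n$ with $\|dv_n\|=1$ such that $\|dv_n-du\|>\frac12$ whenever $\|u\|\le n$. Separating the convex set $\{dv_n-du:\|u\|\le n\}$ from the open ball of radius $\frac12$, we obtain a unit vector $\eta_n\in\ell^q(G)^S$ with
\[
  1\ge\lan\eta_n,dv_n\ran\ge\tfrac12+n\|d^*\eta_n\|.
\]
Then $\zeta_n=\eta_n/\lan\eta_n,dv_n\ran$ satisfies
\[
  \|\zeta_n\|\le2,\qquad\lan\zeta_n,dv_n\ran=1,\qquad\|d^*\zeta_n\|\le1/n.
\]

Let $V$ be the ultrapower of $\ell^p(G)$ along a nonprincipal ultrafilter on the positive integers. It is an $L^p$-space \cite[Theorem 3.3]{heinrich}, and each bounded sequence in $\ell^q(G)$ defines an element of $V^*$. Put
\[
  \beta(x,s)=(xsv_n-xv_n)_n
  \qquad\text{and}\qquad
  \zeta(x,s)=(x\zeta_n(s))_n.
\]
The norm bounds and (c) hold because $G$ acts by isometries and preserves the pairing. The sum of $\beta$ along a loop telescopes, which gives (a). In the sum in (b), the functional applied to $w(y)$ is
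\[
  \sum_{s\in S}\big(\zeta(ys^{-1},s)-\zeta(y,s)\big)=(y\,d^*\zeta_n)_n,
\]
which is zero in $V^*$.
\end{proof}

\subsection{Proof of main theorem}

We begin by choosing the F{\o}lner sets. Extremal sets for an isoperimetric ratio are a familiar tool (see, e.g., \cite{lecoz}). Ours are extremal in comparison with all {\em larger} sets.

We use the following known fact. If $G$ is not virtually nilpotent, then for every $\gamma\in(0,1)$ there is a $c>0$ such that
\begin{equation}
\label{eq:varopoulos}
  |\partial A|\ge c|A|^\gamma\qquad\text{for every finite }A\subset G.
\end{equation}
It follows from Gromov's theorem on polynomial growth \cite{gromov,vdw} and the isoperimetric inequality of Varopoulos (see \cite{csc}).

\begin{lemma}
\label{lem:folner}
Let $G$ be amenable and not virtually nilpotent, and let $0<\alpha<1$. There are nonempty finite sets $F\subset G$, with $|\partial F|/|F|$ arbitrarily small, such that
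\begin{equation}
\label{eq:extremal}
  \frac{|\partial A|}{|\partial F|}\ge\left(\frac{|A|}{|F|}\right)^{\alpha}
  \qquad\text{for every finite $A$ with }|A|\ge|F|.
\end{equation}
\end{lemma}

\begin{proof}
Let $F_0$ be a nonempty finite set. By \eqref{eq:varopoulos} with $\gamma>\alpha$, the ratio $|\partial A|/|A|^\alpha$ tends to infinity with $|A|$. On sets of bounded size it takes finitely many values. It therefore attains a minimum over the finite sets of size at least $|F_0|$, say at $F$. Then \eqref{eq:extremal} holds, and
\[
  \frac{|\partial F|}{|F|}
  =\frac{|\partial F|}{|F|^\alpha}\,|F|^{\alpha-1}
  \le\frac{|\partial F_0|}{|F_0|^\alpha}\,|F_0|^{\alpha-1}
  =\frac{|\partial F_0|}{|F_0|}.
\]
Now let $F_0$ run through a F{\o}lner sequence.
\end{proof}

The next lemma is proved by an iteration over level sets, in the manner of De Giorgi and Stampacchia. What matters is that its constant does not depend on $F$.

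\begin{lemma}
\label{lem:level}
Let $G$ be infinite, and let $1<p<\infty$, $1/q<\alpha<1$, $0<\delta\le1$ and $M>0$. There is a constant $K$ with the following property. If $F$ satisfies \eqref{eq:extremal}, $L=|F|/|\partial F|$, and $f\colon G\to[0,\infty)$ is finitely supported with $\|df\|_p\le M|F|^{1/p}$, then
\[
  |\{x:f(x)>\delta L\}|\le K|F|.
\]
\end{lemma}

\begin{proof}
For $t>0$ let $A_t=\{f>t\}$ and $U(t)=\max\{1,|A_t|/|F|\}$. Suppose that $U(2t)>1$. For $t\le\tau\le2t$ the set $A_\tau$ has at least $U(2t)|F|$ elements, so \eqref{eq:extremal} applies to it. Each edge of $\partial A_\tau$ meets $A_t$, and an edge $e$ lies in $\partial A_\tau$ for a set of $\tau$ of length at most $|df(e)|$. Using H\"older's inequality, we get
\begin{align*}
  t\,|\partial F|\,U(2t)^\alpha
  &\le\int_t^{2t}|\partial A_\tau|\,d\tau
  \le\sum_{e\text{ meets }A_t}|df(e)|\\
  &\le M|F|^{1/p}\big(2|S||A_t|\big)^{1/q}.
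\end{align*}
With $B=\max\{1,M(2|S|)^{1/q}\}$, it follows that
\[
  U(2t)^\alpha\le\frac{BL}{t}\,U(t)^{1/q}\qquad\text{for }0<t\le L.
\]
This also holds when $U(2t)=1$, because the right side is at least $1$.

Let $\theta=1/(\alpha q)<1$ and $t_j=2^{-j}\delta L$. For $j\ge1$ we have shown that
\[
  \log U(t_{j-1})\le\frac1\alpha\log\frac{2^jB}{\delta}+\theta\log U(t_j).
\]
Since $f$ is finitely supported, $U$ is bounded, and so $\theta^j\log U(t_j)\to0$. Iterating gives
\[
  \log U(\delta L)\le\frac1\alpha\sum_{j\ge1}\theta^{j-1}\log\frac{2^jB}{\delta}.
\]
The series converges, and it depends on neither $F$ nor $f$.
\end{proof}

\begin{proposition}
\label{prop:large}
Let $G$ be infinite and amenable. Then $\ell^1(G)$ has almost cocycles. If $G$ is not virtually nilpotent, then so does $\ell^p(G)$ for every $1<p<\infty$.
\end{proposition}

\begin{proof}
Let $1\le p<\infty$, and suppose that $\ell^p(G)$ has no almost cocycles. Let $R$ be as in Claim~\ref{clm:vector}, and let $V$, $\beta$ and $\zeta$ be as in Lemma~\ref{lem:harmonic}. Let $F\subset G$ be finite and nonempty, and put $L=|F|/|\partial F|$. The constants $C_1$, $C_2$ and $M$ below do not depend on $F$.

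Define
\[
  \omega(x,s)=1_F(x)\,\beta(x,s).
\]
Consider the loop that starts at $x$ and reads $r\in R$. If it contains no edge of $\partial F$, then it lies entirely inside or entirely outside $F$. In both cases $[d_r\omega](x)=0$, in the first by (a). There are at most $|r||\partial F|$ other values of $x$, where $|r|$ is the length of $r$, and for these $\|[d_r\omega](x)\|\le|r|$. By Claim~\ref{clm:vector}, there is a finitely supported $w\colon G\to V$ such that
\begin{equation}
\label{eq:decomposition}
  \omega=dw+z,\qquad\|z\|_p\le C_1|\partial F|^{1/p}.
\end{equation}
Since $\|\omega\|_p^p\le|S||F|$ and $|\partial F|\le2|S||F|$, we also have
\begin{equation}
\label{eq:energy}
  \|dw\|_p\le M|F|^{1/p}.
\end{equation}

For a finitely supported $V$-valued form $\eta$ and a set $X\subseteq G$, write
\[
  I_X(\eta)=\sum_{x\in X}\sum_{s\in S}\lan\zeta(x,s),\eta(x,s)\ran.
\]
By (c), $I_F(\omega)=I_G(\omega)=|F|$. By (b), $I_G$ vanishes on gradients of finitely supported functions. If $p=1$, this already gives
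\[
  |F|=I_G(z)\le2C_1|\partial F|
\]
for every $F$, which contradicts amenability.

From now on assume that $p>1$ and that $G$ is not virtually nilpotent. Let $t>0$, and write $w=w_0+w_1$, where $w_0(x)$ is the image of $w(x)$ under the radial retraction of $V$ onto its closed ball of radius $t$. Then $\|w_0(x)\|\le t$ for all $x$, and $w_1$ is supported on
\[
  A_t=\{x:\|w(x)\|>t\}.
\]
The radial retraction of a normed space is $2$-Lipschitz, so $\|dw_1(e)\|\le3\|dw(e)\|$ for every edge $e$. We bound the three terms on the right side of
\begin{equation}
\label{eq:three}
  |F|=I_F(z)+I_F(dw_0)+I_F(dw_1).
\end{equation}

For the first term, H\"older's inequality gives
\[
  |I_F(z)|\le2\|z\|_p\big(|S||F|\big)^{1/q}.
\]
For the second, observe that
\[
  1_F(x)\,dw_0(x,s)-d(1_Fw_0)(x,s)=\big(1_F(x)-1_F(xs)\big)\,w_0(xs).
\]
The right side is supported on $\partial F$, and $I_G(d(1_Fw_0))=0$. Hence
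\[
  |I_F(dw_0)|\le2t|\partial F|.
\]
For the third, (b) gives $I_F(dw_1)=-I_{G\setminus F}(dw_1)$. On edges that start outside $F$ we have $\omega=0$, and so $dw=-z$. Moreover, $dw_1$ vanishes on edges that do not meet $A_t$. Therefore
\[
  |I_F(dw_1)|\le6\sum_{e\text{ meets }A_t}\|z(e)\|
  \le6\|z\|_p\big(2|S||A_t|\big)^{1/q}.
\]

We insert these bounds and \eqref{eq:decomposition} in \eqref{eq:three}, and divide by $|F|$. For a constant $C_2\ge1$ that is also independent of $t$, this yields
\begin{equation}
\label{eq:final}
  1\le C_2\,\frac tL+C_2\,L^{-1/p}\left(1+\left(\frac{|A_t|}{|F|}\right)^{1/q}\right).
\end{equation}

Fix $\alpha\in(1/q,1)$ and $\delta=1/(2C_2)$. Take $F$ as in Lemma~\ref{lem:folner}, and take $t=\delta L$. The function $f(x)=\|w(x)\|$ satisfies $|df(e)|\le\|dw(e)\|$. So by \eqref{eq:energy} and Lemma~\ref{lem:level}, $|A_t|\le K|F|$, with $K$ independent of $F$. Now \eqref{eq:final} gives
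\[
  \tfrac12\le C_2\,(1+K^{1/q})\,L^{-1/p}.
\]
This is a contradiction, since Lemma~\ref{lem:folner} allows $L$ to be arbitrarily large.
\end{proof}

It remains to treat nilpotent groups, which we do by deforming the trivial character. For $p=2$ the next proposition is already contained in \cite{dub} and in \cite{hlwz}.

\begin{proposition}
\label{prop:nilpotent}
Let $G$ be nilpotent and not virtually cyclic, and let $1<p<\infty$. Then $\ell^p(G)$ has almost cocycles.
\end{proposition}

\begin{proof}
If the abelianization of $G$ had rank at most one, its exterior square would be finite. All the later factors of the lower central series would then be finite, and $G$ would be virtually cyclic. So there is a surjective homomorphism $(\phi,\psi)\colon G\to\Z^2$. By Claim~\ref{clm:index}, we may assume that $S$ contains preimages $s_1$ of $(1,0)$ and $s_2$ of $(0,1)$.

Suppose that there are no almost cocycles. Taking real and imaginary parts, we see that \eqref{eq:inequality} holds for $E=\ell^p(G,\C)$, with some $R$ and $C$.

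For $\lambda\in\C$ with $|\lambda|=1$, let $\C_\lambda$ denote $\C$ with $G$ acting by the character $\chi(g)=\lambda^{\phi(g)}$. Let $\psi_\lambda\in\C_\lambda^S$ be the tuple $(\psi(s))_s$. For each relation $r$, the number $d_r\psi_\lambda$ is a Laurent polynomial in $\lambda$. It vanishes at $\lambda=1$, because $\psi$ is a homomorphism. We can thus fix $\lambda\ne1$ with
\[
  C\sum_{r\in R}|d_r\psi_\lambda|<\tfrac12.
\]

Let $(F_n)_n$ be a F{\o}lner sequence. Define unit vectors $v_n\in E$ and complex linear functionals $m_n$ of norm one by
\[
  v_n=|F_n|^{-1/p}\,\chi\,1_{F_n},
  \qquad
  m_n(f)=|F_n|^{-1/q}\sum_{x\in F_n}\overline{\chi(x)}f(x).
\]
Then $m_n(v_n)=1$. As $p$ and $q$ are finite, for every $g\in G$ we have
\begin{equation}
\label{eq:eigen}
  \|gv_n-\chi(g)v_n\|\to0
  \qquad\text{and}\qquad
  \|m_n\circ g-\chi(g)m_n\|\to0.
\end{equation}
Let $\omega_n(s)=\psi(s)v_n$. By the first half of \eqref{eq:eigen}, $\|d_r\omega_n\|\to|d_r\psi_\lambda|$. So for large $n$, \eqref{eq:inequality} provides a coboundary $\eta_n$ with $\|\omega_n-\eta_n\|\le\frac12$.

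The sequence $(\eta_n)_n$ is bounded. Passing to a subsequence, define $y\in\C_\lambda^S$ by $y(s)=\lim_nm_n(\eta_n(s))$. By the second half of \eqref{eq:eigen},
\[
  d_ry=\lim_nm_n(d_r\eta_n)=0
\]
for every relation $r$. Thus $y$ is a cocycle, and it defines an affine action of $G$ on $\C$. In this action $s_1$ has linear part $\lambda$, and $s_2$ is the translation by $y(s_2)$. This translation is nontrivial, since $|y(s_2)-1|\le\frac12$.

Put $g_0=s_2$ and $g_{j+1}=s_1g_js_1^{-1}g_j^{-1}$. Then $g_j$ acts as the translation by $(\lambda-1)^jy(s_2)\ne0$. Hence $g_j\ne1$ for all $j$, which contradicts nilpotency.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Virtually cyclic groups, finite ones included, are covered by Claim~\ref{clm:index}. Let $G$ be amenable and not virtually cyclic. If $p=1$, or if $G$ is not virtually nilpotent, then $\ell^p(G)$ has almost cocycles by Proposition~\ref{prop:large}. In the remaining case, apply Proposition~\ref{prop:nilpotent} to a nilpotent subgroup of finite index, and use Claim~\ref{clm:index}.
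\end{proof}

\subsection{Proofs of Corollaries \ref{cor:gap} and \ref{cor:kazhdan}}

Both proofs use the theorem of Cheeger and Gromov \cite{cg} that the first $\ell^2$-Betti number of an amenable group vanishes. In our terms it says that the space of cocycles in $\ell^2(G)^S$ is the closure of $d\ell^2(G)$.

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Let $\lan S\,|\,R\ran$ be the presentation. Every relation $u$ is a product of conjugates of elements of $R$ and their inverses. So $d_u\omega$ is a fixed finite signed sum of translates of the vectors $d_r\omega$, $r\in R$. It is therefore enough to use the relations in $R$ in the definitions of cocycles and of almost cocycles.

In particular, the coexact forms make up the orthogonal complement of the cocycles. By \cite{cg}, a coexact $\omega$ satisfies $\dist(\omega,d\ell^2(G))=\|\omega\|$. It also satisfies $d^*\omega=0$, and hence
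\[
  \lan\Delta_1\omega,\omega\ran=\sum_{r\in R}\|d_r\omega\|^2.
\]
Projecting a form onto the coexact forms changes neither its distance to $d\ell^2(G)$ nor any $d_r\omega$. Thus there is a gap if and only if $\ell^2(G)$ has no almost cocycles, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kazhdan}]
With coefficients in a real or complex vector space, restriction to a subgroup of finite index is injective on cohomology. Since $\Z$ and the trivial group have no second cohomology, virtually cyclic groups are $2$-Kazhdan. If $G$ is $2$-Kazhdan then $H^2(G,\ell^2(G))=0$, because $\ell^2(G)$ is a direct summand of its complexification.

Now let $E=\ell^2(G)$, and suppose that $H^2(G,E)=0$. Let $Y$ be the space of homomorphisms $h\colon N\to E$ with $h(uru^{-1})=uh(r)$ for all $u\in\Fr$ and $r\in N$. It is closed in the countable product $E^N$, and so it is a Fr\'echet space. By the five-term exact sequence of the extension $N\to\Fr\to G$, the cokernel of the continuous linear map
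\[
  E^S\to Y,\qquad\omega\mapsto(d_r\omega)_{r\in N},
\]
is $H^2(G,E)$. The map is therefore surjective, and hence open.

Consequently, if $d_r\omega_n\to0$ for every $r$, then the distance from $\omega_n$ to the kernel tends to zero. By \cite{cg} the kernel is the closure of $dE$. So $E$ has no almost cocycles, and $G$ is virtually cyclic by Theorem~\ref{thm:main}.
\end{proof}

\section{Linear Stability of Amenable Groups}
\label{sec:stability}

In this section $n\times n$ matrices carry the normalized Hilbert--Schmidt norm, given by $\|A\|^2=\frac1n\operatorname{tr}(A^*A)$. Call a finite presentation $\lan S\,|\,R\ran$ of $G$ {\em linearly stable} if there is a $C>0$ with the following property. For every $n$ and every homomorphism $f\colon\Fr\to U(n)$, there is a homomorphism $\rho\colon G\to U(n)$ such that
\begin{equation}
\label{eq:stable}
  \sum_{s\in S}\|f(s)-\rho(s)\|^2\le C\sum_{r\in R}\|f(r)-1\|^2.
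\end{equation}
The normalization cancels in \eqref{eq:stable}, so the Frobenius norm gives the same notion.

\begin{theorem}
An amenable group with a linearly stable finite presentation is virtually cyclic.
\end{theorem}

\begin{proof}
We first show that $G$ is residually finite, by a standard argument (cf.\ \cite{gr}). Let $(F_n)_n$ be a F{\o}lner sequence, and extend each partial bijection $x\mapsto xs$ of $F_n$ to a permutation. This defines homomorphisms $f_n\colon\Fr\to U(|F_n|)$. For $u\in\Fr$, the norm $\|f_n(u)-1\|$ tends to $0$ if $u\in N$, and to $\sqrt2$ otherwise. The representations $\rho_n$ given by \eqref{eq:stable} satisfy $\|\rho_n(u)-f_n(u)\|\to0$ for every $u$, so they separate the points of $G$. Finitely generated linear groups are residually finite by Malcev's theorem, and hence so is $G$.

Let $Q$ be a finite quotient of $G$, and let $\pi$ be the representation of $G$ on $\ell^2(Q,\C)$ by right translations. We identify functions on $Q$ with diagonal matrices, so that translation of functions is conjugation by $\pi$. Given $\omega\in\ell^2(Q,\R)^S$ and $t>0$, define a homomorphism on $\Fr$ by
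\[
  f_t(u)=e^{it\omega(u)}\pi(u).
\]
Then $\|f_t(r)-1\|\le t\|d_r\omega\|$ for $r\in R$. Let $\rho_t$ be given by \eqref{eq:stable}. The matrices $(\rho_t(s)\pi(s)^{-1}-1)/(it)$ are bounded as $t\to0$. Along a subsequence they converge to matrices $c(s)$, and
\[
  \sum_{s\in S}\|\omega(s)-c(s)\|^2\le C\sum_{r\in R}\|d_r\omega\|^2.
\]
Expanding $\rho_t(r)=1$ to first order in $t$ shows that $c$ is a cocycle for the conjugation action on matrices. Taking the real part of the diagonal is an equivariant projection of norm one, and it fixes each $\omega(s)$. So we may assume that $c$ is a cocycle in $\ell^2(Q,\R)^S$.

Let $T=\sum_{r\in R}d_r^*d_r$. We have shown that on $\ell^2(Q,\R)^S$,
\[
  \dist(\omega,\ker T)^2\le C\lan T\omega,\omega\ran.
\]
Hence the nonzero eigenvalues of $T$ on this space are at least $1/C$, which means that
\begin{equation}
\label{eq:local}
  \lan T\omega,\omega\ran\le C\|T\omega\|^2.
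\end{equation}
This inequality is unaffected by normalization, so we may use the counting measure on $Q$.

Now let $\omega$ be a finitely supported real form on $G$. Both sides of \eqref{eq:local} are unchanged when $\omega$ is pushed forward to a finite quotient into which a large enough ball of $G$ injects. By residual finiteness and density, \eqref{eq:local} holds on all of $\ell^2(G)^S$. There the spectrum of $T$ is thus contained in $\{0\}\cup[1/C,\infty)$. The space of coexact forms is $(\ker T)^\perp$, and on it $\Delta_1=T$. So there is a coexact spectral gap, and $G$ is virtually cyclic by Corollary~\ref{cor:gap}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bd} M.~Blank and F.~Diana, \emph{Uniformly finite homology and amenable groups}, Algebr. Geom. Topol. \textbf{15} (2015).

\bibitem{bw} J.~Block and S.~Weinberger, \emph{Aperiodic tilings, positive scalar curvature, and amenability of spaces}, J. Amer. Math. Soc. \textbf{5} (1992).

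\bibitem{brooks} R.~Brooks, \emph{The fundamental group and the spectrum of the Laplacian}, Comment. Math. Helv. \textbf{56} (1981).

\bibitem{brown} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{cht} Z.~Chase, W.~Hann-Caruthers and O.~Tamuz, \emph{Additive conjugacy and the Bohr compactification of orthogonal representations}, arXiv preprint, 2019.

\bibitem{cg} J.~Cheeger and M.~Gromov, \emph{$L_2$-cohomology and group cohomology}, Topology \textbf{25} (1986).

\bibitem{csc} T.~Coulhon and L.~Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana \textbf{9} (1993).

\bibitem{dglt} M.~De Chiffre, L.~Glebsky, A.~Lubotzky and A.~Thom, \emph{Stability, cohomology vanishing, and nonapproximable groups}, Forum Math. Sigma \textbf{8} (2020).

\bibitem{vdw} L.~van den Dries and A.~J. Wilkie, \emph{Gromov's theorem on groups of polynomial growth and elementary logic}, J. Algebra \textbf{89} (1984).

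\bibitem{dub} M.~Dubashinskiy, \emph{Coexact $1$-Laplacian spectral gap and exponential growth of a group}, 2025.

\bibitem{gr} L.~Glebsky and L.~M. Rivera, \emph{Almost solutions of equations in permutations}, Taiwanese J. Math. \textbf{13} (2009).

\bibitem{gromov} M.~Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES \textbf{53} (1981).

\bibitem{heinrich} S.~Heinrich, \emph{Ultraproducts in Banach space theory}, J. Reine Angew. Math. \textbf{313} (1980).

\bibitem{hlwz} B.~Hua, Y.~Lin, T.~Wang and H.~Zhang, \emph{Signed dual graphs and face spectral gaps of Cayley $2$-complexes}, arXiv:2610.22916, 2026.

\bibitem{kesten} H.~Kesten, \emph{Full Banach mean values on countable groups}, Math. Scand. \textbf{7} (1959).

\bibitem{ks} N.~Korevaar and R.~Schoen, \emph{Global existence theorems for harmonic maps to non-locally compact spaces}, Comm. Anal. Geom. \textbf{5} (1997).

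\bibitem{lecoz} C.~Le Coz and A.~Gournay, \emph{Separation profiles, isoperimetry, growth and compression}, arXiv:1910.11733, 2019.

\bibitem{luck} W.~L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem{mok} N.~Mok, \emph{Harmonic forms with values in locally constant Hilbert bundles}, J. Fourier Anal. Appl., special issue (1995).

\bibitem{shalom} Y.~Shalom, \emph{Rigidity of commensurators and irreducible lattices}, Invent. Math. \textbf{141} (2000).

\end{thebibliography}

\end{document}
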